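\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\cHH}{\mathcal{HH}}
\newcommand{\sHom}{\mathcal{H}\mathit{om}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
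\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\cofib}{cofib}

\title{Orienting arboreal singularities, one edge at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Shende and Takeda that, on an arboreal singularity with marked leaves, sheafified Hochschild homology is the shifted dualizing complex, and that this identification is an orientation. In coordinates indexed by the edges of the tree, the Verdier duals involved reduce to that of a half-line. Both the smooth and the proper nondegeneracy conditions can then be checked at generic points.
\end{abstract}

\maketitle

\section{Introduction}

An orientation of a $d$-manifold is an isomorphism of sheaves $k \to \omega[-d]$, and Poincar\'e duality is what becomes of it on global sections. Shende and Takeda \cite{ST} showed that Calabi-Yau structures on categories can be obtained in the same way. The manifold is replaced by a stratified space with a constructible cosheaf $\cW$ of dg categories (a \textsc{ccc} space), or with a constructible sheaf of them (a \textsc{csc} space), such as the sheaf $\cW^{pp}$ of pseudo-perfect modules. The constant sheaf is replaced by sheafified Hochschild homology $\cHH$.

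The central examples are Nadler's arboreal singularities \cite{N3,N4}. They are indexed by rooted trees with marked leaves, and serve as local models for the skeleta that carry topological Fukaya categories. This note reproves the main theorem of \cite{ST}, which orients these models.

\begin{theorem}[{\cite[Thm.~1.12]{ST}}]\label{thm:main}
Let $(\T_\ell,\cW_\ell)$ be the arboreal singularity of a rooted tree with a set $\ell$ of marked leaves. Write $d$ for its dimension and $\cA_\ell=\cW_\ell^{pp}$.
\begin{enumerate}
\item The circle acts trivially on $\cHH(\cA_\ell)$ and on $\cHH(\cW_\ell)$.
\item There is an isomorphism $\Omega:\cHH(\cA_\ell)\to\omega_{\T_\ell}[-d]$, and any other is homotopic to a scalar multiple of it.
\item The map $\Omega$ orients the \textsc{csc} space $(\T_\ell,\cA_\ell)$, and its transpose orients the \textsc{ccc} space $(\T_\ell,\cW_\ell)$. The same holds over every open subset.
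\end{enumerate}
\end{theorem}

\begin{example}
For the tree with one edge, the space consists of two copies of $\R$ glued along $[0,\infty)$. The Hom sheaves between the two projective modules are $k_{[0,\infty)}$ in one direction and $k_{(0,\infty)}$ in the other. Up to a shift, Verdier duality exchanges them.
\end{example}

For a general tree we repeat this example once for each edge. The constant sheaf is resolved by the cellular cochains of a varying subtree, and the Verdier dual of this two-term resolution is a presentation of $\cHH$. That gives $\Omega$. The Hom sheaves between projectives are constant sheaves on products $Z$ of lines and half-lines, and each nondegeneracy condition asks that some endomorphism of such a $k_Z$ be invertible. An endomorphism of $k_Z$ is a locally constant function. We may therefore evaluate it at a generic point, where the category is $\Perf(k)$.

\subsection*{Earlier work}
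In \cite[Sec.~6.2]{ST}, the stalks and generization maps of $\omega$ are found by a Mayer--Vietoris induction, the Hom sheaves are dualized by successive base changes, and the trace is then computed on a suitable stratum. The \textsc{ccc} statement is deduced from a general duality theorem \cite[Sec.~4.4]{ST}, which rests on relative Calabi-Yau structures \cite{BD} and on a comparison of the smooth and proper nondegeneracy maps. Here there is no induction, no relative Calabi-Yau structure appears, and the two maps are never compared.

We do keep several ideas of \cite{ST}, besides its definitions: to send the class of a projective to the fundamental class of its sheet, to describe Hom sheaves by their supports, and to find an abstract duality before testing the given map. Our coordinates are those of \cite{N3}, relabeled. Lemma~\ref{lem:test} is a sheaf version of the usual passage from bimodule duality to Serre duality, for which see \cite[Lem.~4.1]{Kel2} and \cite[Thm.~3.1]{BD}.

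Calabi-Yau structures on related categories have also been constructed by other means. Kuo and Li \cite{KL} use contact isotopies to treat microlocal sheaves on any compact subanalytic Legendrian in the cosphere bundle of an oriented manifold. Christ and Lampetti \cite{CL} use lax gluing to treat constructible sheaves. Neither construction goes through Theorem~\ref{thm:main}, and neither is used below.

\section{Review}

\subsection{Categorical setting}
Fix a field $k$. By a dg category we mean a small, idempotent-complete, $k$-linear stable $\infty$-category. All functors are derived, and generation is under shifts, cones and summands. We write $(-)^\vee$ for the linear dual, $B^{pp}=\Fun(B^{op},\Perf(k))$ for the pseudo-perfect modules over $B$, and $M^!=\Hom_{B^e}(M,B^e)$ for the dual of a bimodule.

Our spaces are locally compact polyhedra with a finite polyhedral stratification. A constructible (co)sheaf takes the same value, its (co)stalk, on all small conical neighborhoods of a point. For a \textsc{ccc} space $(X,\cW)$ we assume that the costalks $\cW_z$ are smooth, and we put $\cA=\cW^{pp}$. Objects $a,b\in\cA(U)$ have a Hom sheaf $\sHom(a,b)$ on $U$, given by $V\mapsto\Hom_{\cA(V)}(a|_V,b|_V)$. It is constructible, with perfect stalks.

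The sheafification $\cHH(\cA)$ of $U\mapsto\HH(\cA(U))$ has stalks $\HH(\cA_z)$. The cosheafification $\cHH(\cW)$ of $U\mapsto\HH(\cW(U))$ has costalks $\HH(\cW_z)$. The circle acts on both.

\subsection{Verdier duality}
For $Z$ locally closed, $k_Z$ is the constant sheaf on $Z$ extended by zero. Its endomorphisms of degree zero are the locally constant functions on $Z$.

We use the following standard properties of $\D'=\sHom(-,\omega_X)$ \cite[Ch.~III]{KS}. One has $\Gamma(U,\D'\cG)=\Gamma_c(U,\cG)^\vee$. On constructible sheaves with perfect stalks, $\D'$ is an involution that commutes with open restriction, proper pushforward and external products. On the oriented line,
\begin{equation}\label{eq:line}
\D'k_{\R}=k_{\R}[1],\qquad \D'k_{[0,\infty)}=k_{(0,\infty)}[1],\qquad \D'k_{(0,\infty)}=k_{[0,\infty)}[1],
\end{equation}
and the restriction $k_\R\to k_{[0,\infty)}$ is dual to the inclusion $k_{(0,\infty)}\to k_\R$.

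We also need the covariant form of duality \cite[Thm.~5.5.5.1]{HA}. For coefficients in a stable $\infty$-category with all limits and colimits, compactly supported sections give an equivalence from sheaves to cosheaves. Let $\D$ be its inverse. The sections of $\D\cG$ over a compact set $K$ are
\[ \cG(U|K):=\cofib\big(\cG(U\setminus K)\to\cG(U)\big), \]
for any open $U\supset K$. The cosheaf $\varpi_X=\Gamma_c(-,k)$ has linear dual $\omega_X$, and $\varpi_X(U|K)=\Gamma(K,k)$.

\section{Orientations on \textsc{csc} and \textsc{ccc} spaces}

\subsection{Definitions}
We recall the two notions of orientation. The circle acts trivially on $\omega_X$ and $\varpi_X$, so the equivariant maps below are the same as maps out of $\cHH(\cA)_{S^1}$ and into $\cHH(\cW)^{S^1}$.

\begin{definition}[{\cite[Def.~1.2]{ST}}]
An equivariant map $\Omega:\cHH(\cA)\to\omega_X[-d]$ \emph{orients} $(X,\cA)$ if, for all open $U$ and all $a,b\in\cA(U)$, composing morphisms and applying $\Omega$ to the Hochschild class of the result induces an isomorphism
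\[ \tau_{a,b}:\sHom(a,b)\to\D'\sHom(b,a)[-d]. \]
\end{definition}

For the cosheaf version, put $B=\cW(X)$. Let $\Delta(U)=B\otimes_{\cW(U)}B$ be the $B$-bimodule induced from the diagonal of $\cW(U)$. For any $B$-modules $a,b$, adjunction gives
\begin{equation}\label{eq:adj}
\Hom_{B^e}\big(\Delta(U),\Hom_k(a,b)\big)=\Hom_{\cW(U)}(a,b).
\end{equation}
The right side is a sheaf in $U$, since passing to modules turns colimits of categories into limits. When $a$ is representable and $b$ is the linear dual of a corepresentable, the left side is the dual of a value of the bimodule $\Delta(U)$. Hence $\Delta$ is a cosheaf, and $\Delta^!:U\mapsto\Delta(U)^!$ is a sheaf.

For $V\subset U$, the two copies of the diagonal in $\HH(\cW(V))$ map to $\Delta(U)$ and $\Delta(V)$, which gives
\begin{equation}\label{eq:split}
\cHH(\cW)(V)\to\HH(\cW(V))\to\Delta(U)\otimes_{B^e}\Delta(V).
\end{equation}
So a map $\Theta:\varpi_X[d]\to\cHH(\cW)$ sends $1\in\varpi_X(U|K)$ to a class $\theta_{U,K}$ of degree $-d$ in $\Delta(U)\otimes_{B^e}\Delta(U|K)$. Contraction with this class is a map
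\begin{equation}\label{eq:cap}
\Delta^!(U)\to\Delta(U|K)[-d],
\end{equation}
natural in $(U,K)$. Shrinking $U$ to $K$ gives a map on sections over compact sets, and thus \cite[Lem.~5.5.5.3]{HA} a map of sheaves of bimodules $\eta_X:\Delta^!\to\D\Delta[-d]$.

\begin{definition}[{\cite[Def.~1.6 and Sec.~4.3]{ST}}]
An equivariant map $\Theta:\varpi_X[d]\to\cHH(\cW)$ \emph{orients} $(X,\cW)$ if $\eta_X$ is an isomorphism.
\end{definition}

\subsection{Locality}
For an open set $U$, let $\eta_U$ be the map of sheaves of $\cW(U)$-bimodules defined by $\Theta|_U$.

\begin{lemma}\label{lem:local}
If $\eta_U$ is invertible at $z\in U$, then so is $\eta_X$. If in addition $\cW_z\to\cW(U)$ is an equivalence, then $\eta_O$ is invertible at $z$ for every open $O\ni z$.
\end{lemma}
\begin{proof}
The stalk at $z$ is \eqref{eq:cap} for the pair $(V,\{z\})$, with $V$ a small conical neighborhood. The bimodules $\Delta(V)$ and $\Delta(V|z)$ and the class $\theta_{V,z}$ for $X$ are induced from those for $U$. Since $\cW_z$ is smooth, $\Delta(V)$ is perfect, so its dual commutes with induction too. Thus the stalk of $\eta_X$ is induced from that of $\eta_U$. For the second claim, apply this to $V\subset U$ and to $V\subset O$.
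\end{proof}

\begin{lemma}\label{lem:ball}
Let $X$ be an open $d$-ball, and let $\cW$ be constant with costalk $\Perf(k)$. If $\Omega$ and $\Theta$ are isomorphisms, they are orientations.
\end{lemma}
\begin{proof}
On stalks, $\tau_{a,b}$ is a nonzero multiple of the trace pairing for perfect complexes, which is perfect. For $\Theta$, we have $\Delta(X)=k$ and $\Delta^!=k_X$. The map \eqref{eq:split} with $U=X$ is the identity of $k$ on balls $V$, so it identifies $\cHH(\cW)$ with $\Delta$. Then $\eta_X$ is $\D\Theta[-d]$, as both send $1$ to $\Theta(1)$.
\end{proof}

\subsection{Testing against modules}
The next lemma identifies the source and target of $\eta_X$. We will need no formula for the map between them.

\begin{lemma}\label{lem:test}
Suppose $B=\cW(X)$ is $\Perf(\Lambda)$ for a finite-dimensional algebra $\Lambda$ of finite global dimension. For $a,b\in B^{pp}$, let $\Phi_{a,b}(M)=M\otimes_{B^e}\Hom_k(a,b)$. This functor preserves limits and colimits, and
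\[ \Phi_{a,b}(\Delta^!)\simeq\sHom(a,b),\qquad \Phi_{a,b}(\D\Delta)\simeq\D'\sHom(b,a). \]
As $a,b$ range over generators of $B^{pp}$, the $\Phi_{a,b}$ jointly detect isomorphisms.
\end{lemma}
\begin{proof}
The modules $a^\vee$ and $b$ are perfect, so $\Hom_k(a,b)=a^\vee\otimes b$ is a perfect bimodule. Its linear dual is $\Hom_k(b,a)$. Hence $\Phi=\Phi_{a,b}$ preserves limits and colimits, and
\[ \Phi(M^!)=\Hom_{B^e}(M,\Hom_k(a,b)),\qquad \Phi(M)^\vee=\Hom_{B^e}(M,\Hom_k(b,a)). \]
Take $M=\Delta(U)$ and use \eqref{eq:adj}. The first formula gives $\Phi(\Delta^!)\simeq\sHom(a,b)$. The second says that the constructible cosheaf $\Phi\Delta$ has linear dual $\sHom(b,a)$. So does the constructible cosheaf $\Gamma_c(-,\D'\sHom(b,a))$. Their costalks are thus perfect, and by biduality the two cosheaves are isomorphic. Now apply $\D$, which commutes with $\Phi$.

Finally, the bimodules $\Hom_k(a,b)$ generate $\Hom_k(\Lambda^\vee,\Lambda)=\Lambda^e$. Tensoring with $\Lambda^e$ is the forgetful functor, which detects isomorphisms.
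\end{proof}

\section{Arboreal singularities}

\subsection{Trees and sheets}
Let $T$ be a rooted tree, ordered so that the root is lowest. Let $E$ be its set of edges, and $d=|E|$. Take one copy $L_\alpha$ of $\R^E$, called a \emph{sheet}, for each vertex $\alpha$.

\begin{definition}
The \emph{arboreal singularity} $\T$ is the union of the sheets, in which $x\in L_\alpha$ is identified with $x\in L_\beta$ when $x_e\geq0$ for every edge $e$ on the path from $\alpha$ to $\beta$.
\end{definition}

This is the gluing construction of \cite[Sec.~2.1]{N3}. The coordinates on $L_\alpha$ are indexed there by the vertices $\gamma\neq\alpha$, and we have replaced $\gamma$ by the first edge on the path from $\gamma$ to $\alpha$.

A point $z\in\T$ has well-defined coordinates $x_e$, and the vertices $\alpha$ with $z\in L_\alpha$ span a subtree $S$. Contracting the edges of $S$ with $x_e>0$ gives a rooted tree $R$ and a correspondence
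\[ R\overset{q}{\twoheadleftarrow}S\hookrightarrow T. \]
We keep the notation $R,S,q$ whenever a point $z$ is given. The strata of $\T$ are the loci on which the correspondence is constant. By \cite[Thm.~1.1]{N3}, $\T$ is the open cone on a regular cell complex whose cells are indexed by the nontrivial correspondences; this is the description used in \cite{ST}. In particular, a constructible (co)sheaf is a functor on the poset of strata, and its value on the open star of the stratum of $z$ is its (co)stalk at $z$.

The open strata correspond to subtrees $Q\subset T$. In any sheet $L_\gamma$ with $\gamma\in Q$, they are
\[ Y_Q=\{\,x_e>0\text{ if $e$ has both ends in $Q$},\quad x_e<0\text{ if $e$ has exactly one end in $Q$}\,\}. \]
Call a point \emph{generic} if none of its coordinates vanishes. Such a point lies in an open stratum.

\subsection{The arboreal sheaf and cosheaf}
For a rooted tree $R$, the category $\Perf(R)$ of perfect modules over its path algebra is generated by projectives $P_r$, one for each vertex. The complex $\Hom(P_r,P_s)$ is $k$ if $r\leq s$, and zero otherwise.

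The \emph{arboreal sheaf} $\cA$ has stalks $\cA_z=\Perf(R)$; see \cite[Sec.~1.1]{N3} or \cite[Sec.~5]{ST}. On generization, $R$ is replaced by a quotient of a subtree. Then $P_r$ goes to the projective at the image of $r$, or to zero if $r$ is deleted, and $1\in\Hom(P_r,P_s)$ goes to $1$ if both vertices survive. So the global object $P_\alpha$ has germ $P_{q(\alpha)}$ at points of $L_\alpha$, and vanishes elsewhere. The \emph{arboreal cosheaf} $\cW$ consists of the same categories with the left adjoint functors, so that $\cW^{pp}=\cA$.

For vertices $\alpha,\beta$, let $Z_{\alpha\beta}=\prod_{e\in E}I_e\subset L_\alpha\cap L_\beta$, where
\[ I_e=\begin{cases}
[0,\infty)&\text{if the path from $\alpha$ to $\beta$ goes up $e$,}\\
(0,\infty)&\text{if it goes down $e$,}\\
\R&\text{if it does not use $e$.}
\end{cases} \]

\begin{proposition}\label{prop:hom}
There are isomorphisms $\sHom(P_\alpha,P_\beta)\simeq k_{Z_{\alpha\beta}}\simeq\D'\sHom(P_\beta,P_\alpha)[-d]$.
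\end{proposition}
\begin{proof}
The stalk of $\sHom(P_\alpha,P_\beta)$ is $k$ when $\alpha,\beta\in S$ and $q(\alpha)\leq q(\beta)$, and zero otherwise. The condition says that the path lies in $S$ and that its downward edges are contracted, which means $z\in Z_{\alpha\beta}$. Generization within this set preserves $1$, and this gives the first isomorphism. Reversing the path exchanges the two kinds of half-line, so the second is the external product over $E$ of the formulas \eqref{eq:line}.
\end{proof}

\subsection{Marked leaves}
Suppose given a rooted tree and a set $\ell$ of its maximal vertices. Attach a new vertex $\alpha^+$ above each $\alpha\in\ell$, and from now on let $T$ denote this enlarged tree. Let $\cQ$ be the set of subtrees $\{\alpha\}$ and $\{\alpha,\alpha^+\}$ for $\alpha\in\ell$, and let $Y=\bigsqcup_{Q\in\cQ}Y_Q$.

\begin{definition}[{\cite{N4}, \cite[Sec.~5.2]{ST}}]
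The arboreal singularity with marked leaves is the closed subset $\T_\ell=\T\setminus Y$. Its cosheaf $\cW_\ell$ is the restriction of $U\mapsto\cofib(\cW(U\cap Y)\to\cW(U))$.
\end{definition}

Thus $\cA_\ell=\cW_\ell^{pp}$ is the full subsheaf of $\cA$ on the objects that vanish on $Y$. The space $\T_\ell$ is again a cone of dimension $d$, and $\ell=\varnothing$ gives back $(\T,\cW)$. For $z\in\T$, let $\cQ_z$ be the set of $Q\in\cQ$ with $z\in\overline{Y_Q}$, and let $R_\ell$ be the complement in $R$ of the sets $q(Q)$, $Q\in\cQ_z$.

\begin{lemma}\label{lem:marked}
The set $R_\ell$ is a subtree of $R$, possibly empty. Both $\cW_{\ell,z}$ and $\cA_{\ell,z}$ are identified with the subcategory $\cC\simeq\Perf(R_\ell)$ generated by the $P_r$ with $r\in R_\ell$. The map $k^R\to k^{\cQ_z}$ that sums the coordinates over each $q(Q)$ is onto, with kernel $k^{R_\ell}$.
\end{lemma}
\begin{proof}
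By the inequalities defining $Y_Q$, we have $z\in\overline{Y_Q}$ exactly when $Q$ lies in $S$ and is a union of fibers of $q$. So the sets $q(Q)$ contributed by one $\alpha\in\ell$ are either none; or $\{r\}$, with $r$ maximal; or $\{r\}$ and $\{r,r^+\}$, with $r^+$ the only vertex above $r$. Different $\alpha$ contribute disjoint sets. The first and last claims follow.

Identify $c\in\cW_z$, contravariantly, with the representation $r\mapsto\Hom(c,P_r)$ of $R$. By adjunction, the generator of $\cW(Y_Q)=\Perf(k)$ corestricts to a representation equal to $k$ on $q(Q)$ and to zero elsewhere. By the list above, these generate the same subcategory as the simple representations at the vertices outside $R_\ell$. That subcategory is the left orthogonal ${}^\perp\cC$. So $\cW_{\ell,z}=\cW_z/{}^\perp\cC$ and $\cA_{\ell,z}=({}^\perp\cC)^\perp$. Both are $\cC$, because a subcategory generated by an exceptional collection is admissible.
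\end{proof}

\section{Orientations on arboreal spaces}

\subsection{Hochschild homology and the dualizing complex}
By Morita invariance \cite{Kel1}, $\HH(\Perf(R))$ is computed by the normalized cyclic bar complex on the objects $P_r$. There are no cycles of morphisms through distinct $P_r$, so this complex is $k^R$ in degree zero, with basis the classes $[P_r]$ (compare \cite{Cib}). Hence $\cHH(\cA)$ and $\cHH(\cA_\ell)$ are sheaves of vector spaces, with stalks $k^R$ and $k^{R_\ell}$.

\begin{proposition}\label{prop:omega}
An orientation of $\R^E$ determines an isomorphism $\Omega:\cHH(\cA_\ell)\to\omega_{\T_\ell}[-d]$.
\end{proposition}
\begin{proof}
We begin with $\T$. For an edge $e$ with ends $\alpha<\beta$, let $L_e=L_\alpha\cap L_\beta$ be the half-space $x_e\geq0$, and let $L_e^\circ$ be the open half-space $x_e>0$. Consider the sequences
\begin{gather}
0\to k_\T\to\bigoplus_\alpha k_{L_\alpha}\xrightarrow{\ \delta\ }\bigoplus_e k_{L_e}\to0,\label{eq:cochains}\\
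0\to\bigoplus_e k_{L_e^\circ}\xrightarrow{\ \partial\ }\bigoplus_\alpha k_{L_\alpha}\xrightarrow{\ [P_\alpha]\ }\cHH(\cA)\to0.\label{eq:chains}
\end{gather}
Here $\delta$ is the difference of the restrictions from the upper and lower ends of $e$, and $\partial$ is the difference of the corresponding inclusions. At $z$, sequence \eqref{eq:cochains} is the augmented cellular cochain complex of the tree $S$. Sequence \eqref{eq:chains} is the sum of the augmented cellular chain complexes of the trees $q^{-1}(r)$. So both are exact.

Give every sheet and half-space the orientation of $\R^E$. Then \eqref{eq:line}, in the coordinate $x_e$, says that $\D'\delta=\partial[d]$. Therefore
\[ \omega_\T=\D'k_\T\simeq\cofib(\D'\delta)=\cofib(\partial)[d]\simeq\cHH(\cA)[d]. \]
Under this isomorphism, $[P_\alpha]$ is the fundamental class of $L_\alpha$.

Now let $j:Y\to\T$ be the inclusion. The dualizing complex of the closed complement $\T_\ell$ is the fiber of $\omega_\T\to j_*j^*\omega_\T$. Each $Y_Q$ is convex and open in a sheet, so $j_*k_Y=\bigoplus_{Q\in\cQ}k_{\overline{Y_Q}}$. The stalk of $\cHH(\cA)\to j_*j^*\cHH(\cA)$ is thus the generization map $k^R\to k^{\cQ_z}$, which is the map of Lemma~\ref{lem:marked}. It is onto, and its kernel is the stalk of the subsheaf $\cHH(\cA_\ell)$.
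\end{proof}

Evaluation of modules on objects gives a pairing $\HH(\cW_{\ell,z})\otimes\HH(\cA_{\ell,z})\to k$, as in \cite{Shk}, for which corestriction is the transpose of restriction. Its matrix in the bases $[P_r]$ has entries $\dim\Hom(P_r,P_s)$, so it is unitriangular. Hence $\cHH(\cW_\ell)$ and $\cHH(\cA_\ell)$ are dual, and $\Omega$ has a transpose
\[ \Theta:\varpi_{\T_\ell}[d]\xrightarrow{\ \sim\ }\cHH(\cW_\ell). \]

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts (1) and (2)]
By duality, the endomorphism complexes of $\omega_{\T_\ell}$ and $\varpi_{\T_\ell}$ are $\Gamma(\T_\ell,k)$. This is $k$, because $\T_\ell$ is a cone. With Proposition~\ref{prop:omega}, this proves (2). It also shows that the automorphism spaces of $\cHH(\cA_\ell)$ and $\cHH(\cW_\ell)$ are discrete. Since $S^1$ is connected, its actions on them are trivial, and $\Omega$ and $\Theta$ are equivariant in a unique way.
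\end{proof}

\subsection{Nondegeneracy}
The remaining argument uses only that $\Omega$ and $\Theta$ are isomorphisms.

\begin{proof}[Proof of Theorem~\ref{thm:main}, part (3)]
Fix $z\in\T_\ell$. Let $\widetilde U$ be the open star of its stratum in $\T$, and let $U=\widetilde U\cap\T_\ell$. By Lemma~\ref{lem:marked}, $\cW_\ell(U)=\cW_{\ell,z}\simeq\Perf(R_\ell)$, so Lemma~\ref{lem:test} applies to $U$. Moreover $\cA_\ell(U)=\cA_{\ell,z}$ is generated by the $P_\alpha$ with $\alpha\in q^{-1}(R_\ell)$. For two such generators we have two maps of sheaves on $U$,
\[ \tau_{P_\alpha,P_\beta}\ \text{ and }\ \Phi_{P_\alpha,P_\beta}(\eta_U):\quad\sHom(P_\alpha,P_\beta)\longrightarrow\D'\sHom(P_\beta,P_\alpha)[-d]. \]

On $\widetilde U$, the objects $P_\alpha$ and $P_\beta$ are supported in the closed subset $U$. So the source and target can be computed in $\widetilde U$, and by Proposition~\ref{prop:hom} both are $k_Z$, where $Z=Z_{\alpha\beta}\cap\widetilde U$. Each of the two maps is therefore a locally constant function on $Z$.

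Near a generic point, the space is a ball and the cosheaf is constant with costalk $\Perf(k)$. So by Lemmas~\ref{lem:ball} and~\ref{lem:local}, both functions are nonzero at the generic points of $Z$. These are dense, since $Z$ is open in a product of lines and half-lines. Hence both functions vanish nowhere, and both maps are isomorphisms.

As $\tau_{a,b}$ is exact in $a$ and $b$, it is invertible at $z$ for all germs $a,b$. As the $\Phi_{P_\alpha,P_\beta}$ detect isomorphisms, $\eta_U$ is invertible. By Lemma~\ref{lem:local}, $\eta_O$ is then invertible at $z$ for every open $O\ni z$. The point $z$ was arbitrary, so we are done.
\end{proof}

\subsection{Global orientations}
We finish by recalling how the theorem yields Calabi-Yau structures, along the lines of \cite[Sec.~6.3 and Thms.~1.3, 1.7]{ST}. An \emph{arboreal space} of dimension $d$ is a \textsc{ccc} space that is locally isomorphic to open subsets of $d$-dimensional models $(\T_\ell,\cW_\ell)$.

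\begin{corollary}\label{cor:global}
An arboreal space $(X,\cW)$ has a class $w_1\in H^1(X,\{\pm1\})$ with the following property. If its image in $H^1(X,k^\times)$ is trivial, then $(X,\cW)$ and $(X,\cA)$ are orientable, and so are their pushforwards along any proper constructible map. If moreover $X$ is compact, then $\cW(X)$ has a smooth Calabi-Yau structure of dimension $d$, and $\cA(X)$ has a proper one.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, the local isomorphisms $\cHH(\cA)\to\omega_X[-d]$ form a $k^\times$-torsor. A global section and its transpose are uniquely equivariant, since Hochschild homology of the (co)stalks lies in degree zero. They are orientations because they are so locally.

Generic points are dense in $\T_\ell$. Indeed, $z\in\T_\ell$ lies in $\overline{Y_S}$; and if $S\in\cQ$, then $S=\{\alpha,\alpha^+\}$ with its edge uncontracted, so $z\in\overline{Y_{\{\alpha^+\}}}$. At a generic point, $\cHH(\cA)$ and $\omega_X[-d]$ have generators that are intrinsic up to sign: the class of an indecomposable object, and a local orientation. The map of Proposition~\ref{prop:omega} matches them. So the sections coming from two charts differ by signs, and these signs define $w_1$.

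Let $f$ be proper and constructible. Composing $\Theta$ with $\varpi\to f_*\varpi_X$ and $f_*\cHH(\cW)\to\cHH(f_*\cW)$ gives an equivariant map for $f_*\cW$. The category $B$ is unchanged, $\Delta$ becomes $f_*\Delta$, and the class attached to $(U,K)$ is $\theta_{f^{-1}U,f^{-1}K}$. So the new $\eta$ is $f_*\eta_X$, which is invertible. Likewise the new $\tau$ is $f_*\tau$, since $f_*$ commutes with $\D'$. Over a point, the two notions of orientation are the definitions of smooth and proper Calabi-Yau structure. Here $B$ is smooth because, for compact $X$, its diagonal $\Delta(X)$ is a finite colimit of perfect bimodules.
\end{proof}

\begin{remark}
The application to microlocal sheaves in \cite[Sec.~7.2]{ST} combines Corollary~\ref{cor:global} with Nadler's arboreal resolution \cite{N4} and an identification of $w_1$ in terms of Maslov data. That step is independent of how Theorem~\ref{thm:main} is proved, and we do not revisit it.
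\end{remark}

\end{document}
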